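\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceiling}[1]{\lceil#1\rceil}
\newcommand{\qc}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Discrete Macdonald--Mehta integrals]
{An elementary evaluation of the discrete Macdonald--Mehta integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the ten discrete
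Macdonald--Mehta evaluations of Brent, Krattenthaler and Warnaar.
When the Vandermonde product has exponent~$1$, taking complements turns the
problem into the factorisation of a polynomial in one variable, all of whose
zeros come from the reflection $k\mapsto-k$. No group characters or
Pfaffians are needed. When the exponent is~$2$, the sums reduce to a
Vandermonde determinant. The arguments extend to $q$-analogues of all ten
sums.
\end{abstract}

\maketitle

\section{Introduction}

The identity
\[
\sum_{k,l=-n}^n\abs{k^2-l^2}\binom{2n}{n+k}\binom{2n}{n+l}
=2n^2\binom{2n}{n}^2
\]
arose in work of Brent and Osborn on maximal determinants, see \cite{BOOP}.
For large $n$ the binomial coefficients approach a Gaussian density, and the
sum approaches one of the integrals that Macdonald \cite{Macdonald},
generalising Mehta, attached to finite reflection groups. This led Brent,
Krattenthaler and Warnaar \cite{BKW} to the \emph{discrete Macdonald--Mehta
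integrals}
\begin{equation}\label{eq:def}
\cS_{r,n}(\alpha,\gamma,\delta):=\sum_{k_1,\dots,k_r=-n}^n
\abs{\Delta(k^\alpha)}^{2\gamma}\prod_{i=1}^r\abs{k_i}^\delta\binom{2n}{n+k_i},
\end{equation}
where $\Delta(x):=\prod_{i<j}(x_j-x_i)$,
$k^\alpha:=(k_1^\alpha,\dots,k_r^\alpha)$ and $0^0:=1$.
Their main result, restated below as Theorem~\ref{thm:main}, is a product
formula for \eqref{eq:def} for ten triples $(\alpha,\gamma,\delta)$. These
include the triples belonging to $\mathrm A_{r-1}$, $\mathrm B_r$ and
$\mathrm D_r$ with $\gamma=1/2$ and $\gamma=1$.

The difficulty lies in the four cases with $\gamma=1/2$. In \cite{BKW} the
summands are identified with specialised characters of classical groups.
These are summed by the generating function for symmetric plane partitions
and by identities of Okada's type \cite{Okada}, which rest on the minor
summation formula and on a Pfaffian evaluation. We know of no other proof
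for general~$r$. Here all of this is replaced by one statement,
Proposition~\ref{prop:key}, whose proof takes about a page. It says that, as
$\{k_1<\dots<k_s\}$ runs over the subsets of a progression with difference
$1$ and centre $t/2$, the sums of
\[
\Delta(k)\prod_{i<j}(k_i+k_j)\qquad\text{and}\qquad
\Delta(k)\prod_{i\leq j}(k_i+k_j)
\]
are polynomials in $t$ whose zeros do not depend on the length of the
progression. The reason is that for small integers $t$ the progression is
nearly symmetric about the origin, so that terms cancel.

We state the ten identities in Section~\ref{sec:ten} and prove the
factorisation in Section~\ref{sec:prog}. Section~\ref{sec:half} deduces the
cases with $\gamma=1/2$, and Sections~\ref{sec:two} and~\ref{sec:one} treat
those with $\gamma=1$. This completes the proof, which uses nothing beyond
linear algebra and the duplication formula for the gamma function.
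Section~\ref{sec:q} is a supplement. It shows that the same ideas give the
$q$-analogues, the additional parameter and the enumeration of Sundaram
tableaux found in \cite{BKW}, as well as $q$-analogues in the two cases
left open there. Section~\ref{sec:disc} contains closing remarks.

Several ingredients are borrowed. Proposition~\ref{prop:key} is essentially
known, and our contribution is its proof. The factorisation can be extracted
from \cite[Corollary~4.11]{BKW}, and the leading coefficient is equivalent to
the $q=1$ case of the former conjectures of MacMahon and of Bender and Knuth,
settled by Andrews, Gordon and Macdonald. Proving a product formula by
locating zeros is a standard strategy \cite[Section~2.4]{Krattenthaler}.
Fischer \cite{Fischer} applied it to the Bender--Knuth formula, with a
different polynomial for which the main work is a degree bound. Taking
complements is the particle--hole involution, see e.g.\ \cite{Borodin}; it
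corresponds to the conjugation of partitions in \cite{BKW}.

For $\gamma=1$, five of the six evaluations are derived in \cite{BKW} from
a transformation of multiple elliptic hypergeometric series. Rosengren
\cite{Rosengren} pointed out that the required case of this transformation
follows from its one-variable version and a determinant evaluation. We use
the same classical reduction to a determinant of single sums, but need no
hypergeometric identity. It suffices to know the leading coefficients of the
moment polynomials of Tuenter \cite{Tuenter} and Brent \cite{Brent}, which we
rederive. Our row operations and the splitting by parity in
Section~\ref{sec:one} already occur in \cite[Section~7.2]{BKW}, where they
serve for the sixth evaluation.

\section{The ten identities}\label{sec:ten}

Throughout, $n$ is a non-negative integer or half-integer, and each $k_i$
in \eqref{eq:def} runs over $\{-n,-n+1,\dots,n\}$. We set
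$\cS_{0,n}:=1$ and
\[
\kappa:=\frac{\delta+1}{2},\qquad
\chi:=\begin{cases}
1&\text{if $n\in\Z$ and $\delta=0$},\\
0&\text{if $n\in\Z$ and $\delta>0$},\\
\frac12&\text{if $n\notin\Z$}.
\end{cases}
\]
Thus the values of $\abs{k_i}$ that can contribute to \eqref{eq:def} are
$1-\chi,2-\chi,\dots,n$. Call an integer $\delta\geq0$ \emph{admissible} if
$\delta\leq2\gamma+1$ for $n\in\Z$, and $\delta\leq2\gamma$ for $n\notin\Z$.

\begin{theorem}[Brent, Krattenthaler and Warnaar]\label{thm:main}
Let $r$ be a positive integer and $\gamma\in\{\frac12,1\}$. For admissible
$\delta$,
\begin{multline}\label{eq:I}
\cS_{r,n}(2,\gamma,\delta)=\prod_{i=1}^r\bigg(
\frac{\Gamma(1+i\gamma)}{\Gamma(1+\gamma)}\cdot
\frac{(2n)!\,\Gamma(n+\chi-i-\gamma+2)}
{\Gamma(n+\chi-i+1)\,\Gamma(n+\chi-i\gamma+1)}\\
\times\frac{\Gamma(\kappa+(i-1)\gamma)}{\Gamma(n-\chi-\kappa-(i-1)\gamma+2)}
\bigg).
\end{multline}
Furthermore,
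\begin{equation}\label{eq:II}
\cS_{r,n}(1,\gamma,0)=\prod_{i=1}^r 2^{2n-2\gamma(i-1)}\,
\frac{\Gamma(1+i\gamma)}{\Gamma(1+\gamma)}\cdot
\frac{(2n)!\,\Gamma(2n-i+\gamma+2)}
{\Gamma(2n-i+2)\,\Gamma(2n-(i-2)\gamma+1)},
\end{equation}
and, for $n\in\Z$,
\begin{equation}\label{eq:III}
\cS_{r,n}(1,1,1)=r!\prod_{i=1}^{\ceiling{r/2}}
\frac{(2n)!\,\Gamma^2(i)}{\Gamma(n-i+1)\,\Gamma(n-i+2)}
\prod_{i=1}^{\floor{r/2}}
\frac{(2n)!\,\Gamma(i)\,\Gamma(i+1)}{\Gamma^2(n-i+1)}.
\end{equation}
\end{theorem}

No relation between $r$ and $n$ is assumed. For $\gamma=1$, the gamma factor
common to numerator and denominator in \eqref{eq:I} and \eqref{eq:II} is to
be cancelled, and $1/\Gamma$ vanishes at the non-positive integers. With the
same convention, \eqref{eq:II} also holds for $\gamma=0$, where both sides
equal $2^{2rn}$.

\section{Sums over subsets of a progression}\label{sec:prog}

The elements of an $s$-element set $K\subset\R$ are always written
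$k_1<\dots<k_s$.

\subsection{A cancellation lemma}

\begin{lemma}\label{lem:cancel}
Let $\eps\in\{0,1\}$, and let $v:\R\to\R^s$ be a smooth function with
$v(-x)=(-1)^\eps v(x)$. Let $Y\subset\R$ be a finite set that becomes
symmetric about the origin when its $b$ largest, or its $b$ smallest,
elements are removed. Then, as $\eta\to0$,
\[
\sum_{K\subseteq Y,\;\abs K=s}\det\big(v(k_1+\eta),\dots,v(k_s+\eta)\big)
=O\big(\eta^{\floor{(s+\eps-b)/2}}\big).
\]
\end{lemma}

\begin{proof}
In the exterior algebra of $\R^s$, form the product
$\prod_{y\in Y}(1+v(y+\eta))$, in increasing order of $y$. The sum in
question is its component of degree~$s$. We claim that, if $Y=-Y$, then for
every $d$ the component $E_d$ of degree $d$ satisfies
\begin{equation}\label{eq:order}
E_d=O\big(\eta^{\floor{(d+\eps)/2}}\big).
\end{equation}
This proves the lemma, since $b$ further factors raise the degree by at
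most~$b$.

The claim holds for $Y=\emptyset$ and for $Y=\{0\}$, because
$v(\eta)=O(\eta^\eps)$. Now adjoin a new outermost pair $\pm y$, and write
$v_\pm:=v(y\pm\eta)$. Then $E_d$ is replaced by
\[
\big(1+(-1)^\eps v_-\big)\wedge E_d\wedge(1+v_+)
=E_d+E_d\wedge\big(v_++(-1)^{d+\eps}v_-\big)\pm E_d\wedge v_-\wedge v_+ .
\]
For \eqref{eq:order} to persist, the second term must gain a factor $\eta$
when $d+\eps$ is odd, and the third must always gain one. Both do, since
$v_+-v_-=O(\eta)$ and $v_-\wedge v_+=v_-\wedge(v_+-v_-)$.
\end{proof}

\subsection{The factorisation}

Let $I_{L,t}$ be the progression with $L$ terms, difference $1$ and centre
$t/2$. For $0\leq s\leq L$ and $\eps\in\{0,1\}$, define
\[
A_s(L):=\sum_K\Delta(k),\qquad
T_s^\eps(L,t):=\sum_K\Delta(k^2)\prod_{i=1}^s(2k_i)^\eps,
\]
where $K$ runs over the $s$-element subsets of $I_{L,t}$. The first sum does
not depend on $t$. We also put
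\begin{equation}\label{eq:g}
g_j(t):=(t-j+1)(t-j+3)\cdots(t+j-1)
=2^j\,\frac{\Gamma\big(\frac{t+j+1}2\big)}{\Gamma\big(\frac{t-j+1}2\big)}
\end{equation}
and $G_p:=g_1g_2\cdots g_p$, with $g_0=G_0=G_{-1}=1$.

\begin{proposition}\label{prop:key}
For $0\leq s\leq L$ and $\eps\in\{0,1\}$, we have
\begin{equation}\label{eq:T}
T_s^\eps(L,t)=A_s(L)\,G_{s-1+\eps}(t)
\end{equation}
and
\begin{equation}\label{eq:A}
A_s(L)=\prod_{j=1}^s\frac{\Gamma^2(j)}{\Gamma(2j)}\,g_j(L).
\end{equation}
\end{proposition}

\begin{proof}
Assume $s\geq1$ and let $p:=s-1+\eps$. As $t$ varies, each $k_j-k_i$ is
constant, while each $k_i+k_j$ equals $t$ plus a constant. So $T_s^\eps(L,t)$
is a polynomial in $t$ with leading coefficient $A_s(L)$ and degree
$\binom s2+\eps s=\deg G_p$.

The zeros of $G_p$ are the integers $t_0$ with $b:=\abs{t_0}<p$. The
multiplicity of $t_0$ is the number of $j\in\{b+1,b+3,\dots\}$ with
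$j\leq p$, which is $\floor{(s+\eps-b)/2}$. The set $Y=I_{L,t_0}$ becomes
symmetric when $b$ elements are removed from one end. Hence
Lemma~\ref{lem:cancel}, with $t=t_0+2\eta$ and
$v(x)=(2x)^\eps(1,x^2,\dots,x^{2s-2})$, shows that $T_s^\eps(L,t)$ vanishes
at $t_0$ to at least this order. This proves \eqref{eq:T}.

When $\eps=1$, subsets containing $0$ contribute nothing. The progressions
$I_{L+1,L}=\{0,\dots,L\}$ and $I_{L,L+1}=\{1,\dots,L\}$ therefore give the
same sum, that is,
\[
A_s(L+1)\,G_s(L)=A_s(L)\,G_s(L+1).
\]
Consequently $A_s(L)=A_s(s)G_s(L)/G_s(s)$. Finally,
$A_s(s)=\prod_{j=1}^s\Gamma(j)$, and \eqref{eq:T} for
$I_{s,s}=\{\frac12,\dots,s-\frac12\}$ gives
$G_s(s)=\prod_{i\leq j}(i+j-1)=\prod_{j=1}^s\Gamma(2j)/\Gamma(j)$.
\end{proof}

By \eqref{eq:A}, \eqref{eq:g} and the duplication formula
$\sqrt\pi\,\Gamma(2x)=2^{2x-1}\Gamma(x)\Gamma(x+\frac12)$, we have, for
$1\leq r\leq L$,
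\begin{equation}\label{eq:ratio}
r\,\frac{A_{L-r}(L)}{A_{L-r+1}(L)}
=2^{L-r}\,\frac{\Gamma(1+\frac r2)}{\Gamma(\frac32)}\cdot
\frac{\Gamma(L-r+\frac32)}{\Gamma(L-r+1)\,\Gamma(L-\frac r2+1)}.
\end{equation}

\section{The sums with $\gamma=1/2$}\label{sec:half}

Let $d(k,l)=d(l,k)>0$ be given for distinct elements $k,l$ of a finite set
$I$. Write $\Delta_K$ for the product of $d(k,l)$ over all pairs
$\{k,l\}\subseteq K$, and set $D_k:=\prod_{l\in I\setminus\{k\}}d(k,l)$. Then
\begin{equation}\label{eq:compl}
\frac{\Delta_K}{\prod_{k\in K}D_k}=\frac{\Delta_{I\setminus K}}{\Delta_I}
\qquad(K\subseteq I),
\end{equation}
because both sides equal the product of $1/d(k,l)$ over the pairs that
meet~$K$. We use this to remove the binomial coefficients from
\eqref{eq:def}.

\subsection{The evaluation of $\cS_{r,n}(1,\frac12,0)$}

Take $I=\{-n,\dots,n\}$, $L=2n+1$ and $d(k,l)=\abs{k-l}$. For $r>L$ both
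sides of \eqref{eq:II} vanish. Since $\binom{2n}{n+k}=(2n)!/D_k$, equation
\eqref{eq:compl} gives
\[
\cS_{r,n}(1,\tfrac12,0)=r!\,(2n)!^{\,r}\,\frac{A_{L-r}(L)}{A_L(L)}
\qquad(0\leq r\leq L).
\]
So $\cS_{r,n}/\cS_{r-1,n}$ is $(2n)!$ times \eqref{eq:ratio}, which is the
factor $i=r$ of \eqref{eq:II}.\qed

\subsection{The evaluation of $\cS_{r,n}(2,\frac12,\delta)$}

Set
\begin{equation}\label{eq:param}
L=n+\chi,\qquad t=n+1-\chi,\qquad \eps=2-2\chi-\delta.
\end{equation}
For admissible $\delta$ we have $\eps\in\{0,1\}$. Take
$I=I_{L,t}=\{1-\chi,\dots,n\}$ and $d(k,l)=\abs{k^2-l^2}$. For $r>L$ both
sides of \eqref{eq:I} vanish. For positive $k\in I$,
\[
D_k=(n-k)!\,(k-1+\chi)!\cdot\frac{(n+k)!}{2k\,(k-\chi)!}
=\frac{(n+k)!\,(n-k)!}{2k^{2-2\chi}}.
\]
The two values $\pm k$ of a summation index thus have total weight
\begin{equation}\label{eq:weight}
2k^\delta\binom{2n}{n+k}=\frac{2^\eps(2n)!}{(2k)^\eps D_k}.
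\end{equation}
If $0\in I$, then $\delta=\eps=0$ and $D_0=n!^2$, so the right-hand side is
also the correct weight $\binom{2n}n$ of the single value $0$. By
\eqref{eq:compl},
\[
\cS_{r,n}(2,\tfrac12,\delta)
=r!\,\big(2^\eps(2n)!\big)^r\,\frac{T^\eps_{L-r}(L,t)}{T^\eps_L(L,t)}
\qquad(0\leq r\leq L).
\]
Now \eqref{eq:T} yields
\[
\frac{\cS_{r,n}}{\cS_{r-1,n}}
=r\,\frac{A_{L-r}(L)}{A_{L-r+1}(L)}\cdot\frac{2^\eps(2n)!}{g_{L-r+\eps}(t)},
\]
where, by \eqref{eq:g} and \eqref{eq:param},
\[
g_{L-r+\eps}(t)=2^{L-r+\eps}\,
\frac{\Gamma(n-\chi-\kappa-\frac{r-1}2+2)}{\Gamma(\kappa+\frac{r-1}2)}.
\]
On inserting \eqref{eq:ratio} the powers of $2$ cancel, and what remains is
the factor $i=r$ of \eqref{eq:I}.\qed

\section{The sums with $\gamma=1$ and $\alpha=2$}\label{sec:two}

For $a\in n+\Z$, define
\[
w_a(k):=\frac1{\Gamma(a+k+1)\,\Gamma(a-k+1)},\qquad
M_\delta(a):=\sum_{k\in n+\Z}\abs k^\delta w_a(k).
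\]
The sum is finite, and it is zero for $a<0$. Expanding the two Vandermonde
determinants in \eqref{eq:def} (the Cauchy--Binet formula) gives
\begin{equation}\label{eq:hankel}
\cS_{r,n}(2,1,\delta)=r!\,(2n)!^{\,r}H_r(\delta),\qquad
H_r(\delta):=\det_{0\leq i,j<r}\big(M_{\delta+2i+2j}(n)\big).
\end{equation}
We write $(x)_j:=x(x+1)\cdots(x+j-1)$.

\begin{proposition}\label{prop:hankel}
Let $\delta$ be admissible for $\gamma=1$. Then
\begin{equation}\label{eq:M}
M_\delta(a)=\frac{\Gamma(\kappa)}{\Gamma(a+\chi)\,\Gamma(a-\chi-\kappa+2)}
\end{equation}
and
\begin{equation}\label{eq:H}
H_r(\delta)=\prod_{i=0}^{r-1}i!\,(\kappa)_i\,M_\delta(n-i).
\end{equation}
\end{proposition}

Substituting \eqref{eq:M} and \eqref{eq:H} into \eqref{eq:hankel} gives
\eqref{eq:I} for $\gamma=1$.

\begin{proof}
From $(a^2-k^2)w_a(k)=w_{a-1}(k)$ we get Tuenter's recurrence
\begin{equation}\label{eq:rec}
M_{l+2}(a)=a^2M_l(a)-M_l(a-1)\qquad(l\geq0).
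\end{equation}
The binomial theorem gives $M_0(a)=4^a/\Gamma(2a+1)$, which is \eqref{eq:M}
by the duplication formula. Since
$2kw_a(k)=w_{a-1/2}(k-\frac12)-w_{a-1/2}(k+\frac12)$, the sum
$M_1(a)=\sum_{k\geq1-\chi}2kw_a(k)$ telescopes to $w_{a-1/2}(\frac12-\chi)$,
as claimed. Then \eqref{eq:rec} gives $M_2(a)=\frac12aM_0(a)$ and, for
$a\in\Z$, $M_3(a)=aM_1(a)$. This proves \eqref{eq:M}.

By \eqref{eq:M}, $M_\delta(a-1)=(a^2-\kappa a+c)M_\delta(a)$ with $c$
independent of $a$. So \eqref{eq:rec} shows that
$M_{\delta+2j}(a)=p_j(a)M_\delta(a)$, where $p_0=1$ and
\[
p_{j+1}(a)=a^2p_j(a)-(a^2-\kappa a+c)\,p_j(a-1).
\]
By induction, $p_j$ is a polynomial with leading term $(\kappa)_j\,a^j$.

Next, $w_{n-i}(k)$ is $w_n(k)$ times a polynomial in $k^2$ with leading term
$(-k^2)^i$. Row operations therefore give
\[
H_r(\delta)=(-1)^{\binom r2}\det\big(M_{\delta+2j}(n-i)\big)
=(-1)^{\binom r2}\det\big(p_j(n-i)\big)\prod_{i=0}^{r-1}M_\delta(n-i).
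\]
The last determinant is $\prod_j(\kappa)_j$ times
$\Delta(n,n-1,\dots,n-r+1)=(-1)^{\binom r2}\prod_i i!$.
\end{proof}

\section{The sums with $\gamma=1$ and $\alpha=1$}\label{sec:one}

As in \eqref{eq:hankel}, $\cS_{r,n}(1,1,\delta)$ is $r!\,(2n)!^{\,r}$ times
the determinant of the sums $\sum_kk^{i+j}\abs k^\delta w_n(k)$, where
$0\leq i,j<r$. These vanish when $i+j$ is odd. Listing the even indices
first makes the matrix block diagonal, so that
\begin{equation}\label{eq:split}
\cS_{r,n}(1,1,\delta)
=r!\,(2n)!^{\,r}\,H_{\ceiling{r/2}}(\delta)\,H_{\floor{r/2}}(\delta+2).
\end{equation}
For $\delta=1$ this is \eqref{eq:III}, by Proposition~\ref{prop:hankel}. For
$\delta=0$, the factors $i!\,(\frac12)_iM_0(n-i)$ and
$i!\,(\frac32)_iM_2(n-i)$ in \eqref{eq:H} equal
\[
\frac{2^{2n-2j}\,j!}{\Gamma(2n-j+1)}
\]
with $j=2i$ and $j=2i+1$, respectively. Each $j\in\{0,\dots,r-1\}$ occurs
once in \eqref{eq:split}, and \eqref{eq:II} follows. The proof of
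Theorem~\ref{thm:main} is complete.\qed

\section{$q$-Analogues and tableaux}\label{sec:q}

Let $q=e^{-2h}$ with $h>0$. We use the symmetric notation
\[
[x]:=\frac{\sinh hx}{\sinh h},\qquad \qc x:=2\cosh hx,\qquad
[x]!:=q^{-x(x-1)/4}\,\Gamma_q(x+1),
\]
where $\Gamma_q$ is the $q$-gamma function. Then $[x]!=[x]\,[x-1]!$,
$[2x]=[x]\qc x$ and $[x]^2-[y]^2=[x-y][x+y]$. In this section
$w_a(k):=1/([a+k]!\,[a-k]!)$, and $\sum_{\mathbf k}$ denotes the $r$-fold
sum in \eqref{eq:def}. To compare with \cite{BKW}, use
\[
\frac{1-q^x}{1-q}=q^{(x-1)/2}[x],\qquad
\genfrac[]{0pt}{}{2n}{n+k}_q=q^{(n^2-k^2)/2}\,[2n]!\,w_n(k).
\]

\subsection{The case $\gamma=1/2$}

Let $\phi(x)$ be one of $[x]$, $\qc x$, $[2x]$, and let $\phi^*(x)$ be
$[x]$, $[x]$, $[2x]$, respectively. For an $s$-element set $K$ put
$P^\phi(K):=\Delta([k]^2)\prod_i\phi(k_i)$. In particular, we have the product
\[
B^\phi_s(t):=P^\phi(I_{s,t})
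=\prod_{1\leq i<j\leq s}[j-i]\,[t-s+i+j-1]\,
\prod_{i=1}^s\phi\Big(\frac{t-s-1}2+i\Big).
\]

\begin{proposition}\label{prop:qkey}
For $0\leq s\leq L$,
\begin{equation}\label{eq:qT}
\sum_{K\subseteq I_{L,t},\;\abs K=s}P^\phi(K)
=B_s^\phi(t)\,\frac{B_s^{\phi^*}(L)}{B_s^{\phi^*}(s)}.
\end{equation}
\end{proposition}

\begin{proof}
Let $R_\phi$ be the left-hand side divided by $B^\phi_s(t)$. Each of its
terms is a constant times a product of ratios $[t+a]/[t+b]$ and
$\phi(\frac t2+a)/\phi(\frac t2+b)$ with $a,b$ real. So $R_\phi$ is a
rational function of $z=e^{ht}$, finite at $0$ and $\infty$, with no
non-real poles.

Let $\eps$ be the parity of $\phi$. By the case $L=s$ of \eqref{eq:T}, the
real zeros of $B_s^\phi(t)$ are those of $G_{s-1+\eps}(t)$, with the same
multiplicities. Applying Lemma~\ref{lem:cancel} as before, now with
$v(x)=\phi(x)(1,[x]^2,\dots,[x]^{2s-2})$, we see that $R_\phi$ has no pole
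with $z>0$. The substitution $z\mapsto-z$ fixes $R_{[2x]}$ and exchanges
$R_{[x]}$ with $R_{\qc x}$. Hence all three functions are constant, and the
last two are equal. For odd $\phi$, comparing $\{0,\dots,L\}$ with
$\{1,\dots,L\}$ shows that $R_\phi/B_s^\phi(L)$ does not depend on $L$.
Finally, $R_\phi=1$ when $L=s$.
\end{proof}

\begin{corollary}
With $L=2n+1$, $s=L-r\geq0$ and $\phi(x)=[x]$,
\begin{equation}\label{eq:qA}
\sum_{\mathbf k}\prod_{i<j}\big|[k_j-k_i]\big|\prod_{i=1}^r q^{sk_i/2}w_n(k_i)
=r!\,\frac{B^\phi_s(L)}{B^\phi_s(s)}\prod_{j=s}^{2n}\frac1{[j]!}.
\end{equation}
With $\delta$ admissible for $\gamma=\frac12$, $L,t,\eps$ as in
\eqref{eq:param}, $s=L-r\geq0$ and $\phi(x)=\qc x[x]^\eps$,
\begin{equation}\label{eq:qB}
\sum_{\mathbf k}\big|\Delta([k]^2)\big|\prod_{i=1}^r\big|[k_i]\big|^\delta w_n(k_i)
=2^r r!\,\frac{B^\phi_s(t)\,B_s^{\phi^*}(L)}{B^\phi_L(t)\,B_s^{\phi^*}(s)}.
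\end{equation}
\end{corollary}

\begin{proof}
Dividing \eqref{eq:qT} for $\phi(x)=[x]$ by $B^\phi_s(t)$ and letting
$t\to\infty$ gives
\[
\sum_{K\subseteq I_{L,0},\;\abs K=s}\,\prod_{i<j}[k_j-k_i]\prod_i q^{-sk_i/2}
=\frac{B^\phi_s(L)}{B^\phi_s(s)}\prod_{j=0}^{s-1}[j]!.
\]
Apply \eqref{eq:compl} with $d(k,l)=\abs{[k-l]}$, for which $D_k=1/w_n(k)$.
As the elements of $I_{L,0}$ sum to zero, we obtain \eqref{eq:qA}. For
\eqref{eq:qB} take $d(k,l)=\abs{[k]^2-[l]^2}$ on $I_{L,t}$. Then
$1/D_k=\qc k[k]^{2-2\chi}w_n(k)$ for $k>0$, and $1/D_0=w_n(0)$. So the total
weight of $\{k,-k\}$ is always $2/(\phi(k)D_k)$, and the claim follows from
\eqref{eq:compl} and \eqref{eq:qT}.
\end{proof}

\subsection{The case $\gamma=1$}

Let $m\in n+\Z$ be non-negative and $N:=m+n$. For $\delta$ admissible for
$\gamma=1$, put $c(a):=1/([a+\chi-1]!\,[a-\chi-\kappa+1]!)$ and
\[
Q_r(\delta):=\prod_{i=0}^{r-1}c(n-i)\,c(m-i)\,
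\frac{[i]!\,[\kappa+i-1]!\,[N-\kappa-r+1-i]!}{[N-i]!}.
\]

\begin{proposition}
For $r\leq\min(m,n)+\chi$,
\begin{equation}\label{eq:q2}
\sum_{\mathbf k}\Delta([k]^2)^2\prod_{i=1}^r\tfrac12\qc{k_i}\big|[k_i]\big|^\delta
w_n(k_i)w_m(k_i)=r!\,Q_r(\delta).
\end{equation}
For integers $m,n$ and $r\leq2\min(m,n)$,
\begin{equation}\label{eq:q111}
\sum_{\mathbf k}\Delta([k])^2\prod_{i=1}^r\tfrac12\big|[2k_i]\big|\,w_n(k_i)w_m(k_i)
=r!\,Q_{\ceiling{r/2}}(1)\,Q_{\floor{r/2}}(3).
\end{equation}
For $r\leq2\min(m,n)+1$,
\begin{multline}\label{eq:q110}
\sum_{\mathbf k}\prod_{i<j}[k_j-k_i]^2\prod_{i=1}^r q^{(N-r+1)k_i}w_n(k_i)w_m(k_i)\\
=r!\prod_{i=0}^{r-1}\frac{[i]!\,[2N-r+1-i]!}{[2n-i]!\,[2m-i]!\,[N-i]!^2}.
\end{multline}
For larger $r$, all summands vanish.
\end{proposition}

\begin{proof}
We repeatedly use
\begin{equation}\label{eq:three}
[a][a+b-\kappa]-[a-\kappa][a+b]=[\kappa][b].
\end{equation}
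For real $\kappa$ with $N-\kappa>2r-3$, let $F_r(N,\kappa)$ be the
determinant of the entries $[N-\kappa-i-j]!/[N-i-j]!$, $0\leq i,j<r$. For
$j=r-2,\dots,0$, subtract $[N-j]/[N-\kappa-j]$ times column $j$ from column
$j+1$. By \eqref{eq:three}, its $i$th entry becomes
$[\kappa][i]\,[N-\kappa-1-i-j]!/([N-\kappa-j]\,[N-i-j]!)$. Hence
\[
F_r(N,\kappa)=[\kappa]^{r-1}[r-1]!\,\frac{[N-\kappa-r+1]!}{[N]!}\,
F_{r-1}(N-1,\kappa+1),
\]
and so
\begin{equation}\label{eq:F}
F_r(N,\kappa)=\prod_{i=0}^{r-1}[\kappa][\kappa+1]\cdots[\kappa+i-1]\,
\frac{[i]!\,[N-\kappa-r+1-i]!}{[N-i]!}.
\end{equation}

Let $M_\delta(a,b):=\frac12\sum_k\qc k\abs{[k]}^\delta w_a(k)w_b(k)$. Since
$([a]^2-[k]^2)w_a(k)=w_{a-1}(k)$, the operations of Section~\ref{sec:two},
applied to both rows and columns, turn the sum in \eqref{eq:q2} into
$r!\det(M_\delta(n-i,m-j))$. By \eqref{eq:F}, it remains to show that
\begin{equation}\label{eq:qM}
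M_\delta(a,b)=[\kappa-1]!\,c(a)\,c(b)\,\frac{[a+b-\kappa]!}{[a+b]!}
\qquad(a,b\geq1-\chi).
\end{equation}
Put $W(k):=[a+k][b+k]w_a(k)w_b(k)$, so that
$W(k+1)=[a-k][b-k]w_a(k)w_b(k)$. The addition formulas give
\begin{align*}
W(k)-W(k+1)&=[a+b][2k]\,w_a(k)w_b(k),\\
[k-\tfrac12]W(k)-[k+\tfrac12]W(k+1)
&=\qc k\big([a+b-\tfrac12][k]^2-[\tfrac12][a][b]\big)w_a(k)w_b(k).
\end{align*}
Summing the first line over $k\geq1-\chi$ proves \eqref{eq:qM} for
$\delta=1$. The case $\delta=3$ follows from \eqref{eq:three} and the
recurrence $M_{\delta+2}(a,b)=[a]^2M_\delta(a,b)-M_\delta(a-1,b)$. Summing
the second line over all $k$ gives $[a+b-\frac12]M_2=[\frac12][a][b]M_0$,
which reduces $\delta=2$ to $\delta=0$. With the recurrence and
\eqref{eq:three}, it also gives
\[
[a+b-\tfrac12]\,M_0(a-1,b)=[a][a-\tfrac12][a+b]\,M_0(a,b).
\]
By symmetry in $a$ and $b$, and the initial values $M_0(0,0)=1$ and
$M_0(\frac12,\frac12)=1/[\frac12]$, this settles $\delta=0$. Thus
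\eqref{eq:q2} holds, and \eqref{eq:q111} follows by the splitting used in
\eqref{eq:split}.

The sum in \eqref{eq:q110} is
$\sum_{\mathbf k}\Delta(x)^2\prod_iq^{Nk_i}w_n(k_i)w_m(k_i)$, where
$x=q^{-k}/(q^{-1/2}-q^{1/2})$. Express the two factors $\Delta(x)$ through
\[
\prod_{l=0}^{i-1}q^{-k/2}[n+k-l]\qquad\text{and}\qquad
\prod_{l=0}^{j-1}q^{-k/2}[m-k-l].
\]
These are polynomials in $x$ of degrees $i$ and $j$. For $i=j$ their leading
coefficients have product $(-q^{(m-n)/2})^i$. The sum is therefore
$r!\,(-q^{(n-m)/2})^{\binom r2}$ times the determinant of
\[
\sum_k\frac{q^{(2N-i-j)k/2}}{[n+k-i]!\,[n-k]!\,[m+k]!\,[m-k-j]!}
=\frac{q^{(mi-nj)/2}\,[2N-i-j]!}{[2n-i]!\,[2m-j]!\,[N]!\,[N-i-j]!},
\]
this equality being the $q$-Chu--Vandermonde sum \cite[Section~1.5]{GR}. Now
apply \eqref{eq:F} with $\kappa=-N$.
\end{proof}

\subsection{Sundaram tableaux}

Let $n$ be a positive integer. A \emph{Sundaram tableau} is a filling of a
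Young diagram from $1<\bar1<\dots<n<\bar n<\infty$, weakly increasing along
rows and columns, such that no finite letter repeats in a column, $\infty$
does not repeat in a row, and the entries of row $i$ are at least $i$. Write
$m_a(U)$ for the multiplicity of the letter $a$ in the tableau $U$, and
$\abs U$ for its size. Sundaram's theorem \cite{Sundaram} is the case
$\sigma=1$ of
\begin{equation}\label{eq:sund}
\sum_{U\text{ of shape }\lambda}\sigma^{m_\infty(U)}
\prod_{i=1}^nx_i^{m_i(U)-m_{\bar\imath}(U)}
=\frac{\det_{1\leq i,j\leq n}(x_i^{k_j}-\sigma x_i^{-k_j})}
{\det_{1\leq i,j\leq n}(x_i^{j-1/2}-\sigma x_i^{1/2-j})},
\end{equation}
where $k_j=\lambda_{n+1-j}+j-\frac12$. The case $\sigma=-1$ follows on
replacing each $x_i$ by $-x_i$. We recover \cite[Theorem~1.2]{BKW}.

\begin{corollary}
The Sundaram tableaux with at most $n$ rows and at most $r$ columns, counted
with weights $1$, $(-1)^{m_\infty(U)}$ and $(-1)^{\abs U}$, have totals
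\[
\prod_{1\leq i\leq j\leq n}\Big(\frac{r+i+j-1}{i+j-1}\Big)^2,\qquad
\prod_{i,j=1}^n\frac{r+i+j-1}{i+j-1},\qquad
(-1)^{rn}\prod_{i,j=1}^n\frac{r+i+j-1}{i+j-1}.
\]
\end{corollary}

\begin{proof}
Both $\sinh((2i-1)y)/\sinh y$ and $\cosh((2i-1)y)/\cosh y$ are polynomials
of degree $i-1$ in $\sinh^2y$. So at $x_i=q^{i-1/2}$ the ratio in
\eqref{eq:sund} is $P^\phi(K)/B_n^\phi(n)$, where $\phi(x)=[x]$ for
$\sigma=1$ and $\phi(x)=\qc x$ for $\sigma=-1$. As $\lambda$ varies, $K$
runs over the $n$-element subsets of $I_{n+r,n+r}$. By \eqref{eq:qT} the two
totals are
\[
\prod_{i\leq j}\frac{[r+i+j-1]^2}{[i+j-1]^2}\qquad\text{and}\qquad
\prod_{i,j}\frac{[r+i+j-1]}{[i+j-1]}.
\]
These evaluations are identities of rational functions in $q^{1/2}$. Let
$q^{1/2}\to1$ in both, and $q^{1/2}\to-1$ in the second.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{The shape of the formulas}

For $\gamma=1/2$ the proof explains the form of \eqref{eq:I}. The gamma
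functions containing $n+\chi$ come from the length of the progression, and
those containing $\kappa$ come from its centre. The admissible $\delta$ are
exactly those for which $\eps=2-2\chi-\delta$ is $0$ or $1$. This gives three
values for integer $n$ and two for half-integer~$n$.

\subsection{Two further $q$-analogues}

In \cite[Section~8.4]{BKW}, product $q$-analogues are listed as missing for
$(2,\frac12,0)$, where only half-integer $n$ was covered, and for $(1,1,1)$.
They are supplied by \eqref{eq:qB} with $\delta=0$ and by \eqref{eq:q111}.
Note that the latter deforms $k_j-k_i$ to $[k_j]-[k_i]$ and not to
$[k_j-k_i]$.

\subsection{Results not treated here}

Our proof bypasses the multivariable character identities of
\cite[Section~4]{BKW} and does not reprove them. We have also left aside the
other tableau counts of that section, the two half-integer formulas in which
a single sum remains unevaluated \cite[Propositions~6.7 and~7.3]{BKW}, and
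the variants, such as alternating sums, in \cite[Section~8]{BKW}.

\end{document}
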